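\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ov}{\overline}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\diag}{\operatorname{diag}}

\numberwithin{equation}{section}
\newtheorem{te}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{co}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{re}{Remark}[section]

\begin{document}

\title{A Short Proof of Singular Cosphere Bundle Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dr\u agulete, Ratiu, and Rodr\'{\i}guez-Olmos stratified the contact
quotient of a cosphere bundle at zero momentum by cosphere bundles and
coisotropic or Legendrian seams. We derive this stratification directly
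from the Tube Theorem, without any reduction theory. A linear shear moves
the seams into the cosphere bundles, and the seams are coisotropic because
they are fibered by Legendrian submanifolds. We also determine the closure
of every piece, which corrects the original list of frontier conditions.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give an elementary proof of the singular
cosphere bundle reduction theorem of Dr\u agulete, Ratiu, and
Rodr\'{\i}guez-Olmos \cite[Theorems 5.1--5.3]{drr}. Let a Lie group $G$ act
properly on a manifold $Q$, and let $\C_0$ be the contact quotient of
$S^*Q$ at zero momentum. Sort the points of $\C_0$ by two orbit types, that
of the covector and that of its base point. The theorem says that the
result is a stratification, called the \textit{C-L stratification}, which
fibers over the orbit type stratification of $Q/G$. Each contact stratum
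consists of an open dense cosphere bundle and of \textit{seams}, which are
coisotropic or Legendrian.

Singular contact quotients were studied by Willett \cite{wil} and by Lerman
and Willett \cite{lw}, and cosphere bundles with a free action on the base
by Dr\u agulete, Ornea, and Ratiu \cite{dor}. Seams first appeared, for
cotangent bundles, in the work of Perlmutter, Rodr\'{\i}guez-Olmos, and
Sousa-Dias \cite{prs}. The proof in \cite{drr} builds on all three
theories. It obtains coisotropy by comparing one-forms on a dense part of
each seam, computing the rank of a differential there, and passing to the
limit. Diez and Rudolph \cite{dr} later simplified the cotangent theory by
means of a normal form for the momentum map; for coisotropy they refer to
\cite{prs} and suggest a Witt--Artin decomposition as an alternative. Ross
\cite{ross} has revisited the open dense cotangent bundles and the reduced
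Liouville form in his work on the singular reduction of polarizations, a
point of view related to (b) below.

The present proof uses only the Tube Theorem and its textbook consequences.
Over a linear slice $V$ with group $K$, the zero level set consists of the
pairs $(x,p)\in V\times V$ with $|p|=1$ and $p\perp\fk x$. We make three
observations about it.
\begin{itemize}
\item[(a)] The shear $(x,p)\mapsto(x+tp,p)$ carries a neighborhood of any
point of a contact stratum into the cosphere bundle that the stratum
contains. This gives at once the smoothness, the contact structure, and the
dimension of the stratum, and the density of the cosphere bundle.
\item[(b)] In each contact stratum the fibers of the projection to $Q/G$
are Legendrian. A seam is a union of such fibers, so it is coisotropic.
\item[(c)] Maximizing an inner product over a compact group shows exactly
which pairs of stabilizers occur near a given point. This gives the
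frontier conditions.
\end{itemize}
The model is the zero level of the cotangent tube of Schmah \cite{sch} and
of \cite{dr}. The shear is the geodesic flow of the flat slice. Geodesics
normal to the orbits are a familiar tool \cite{aklm,lt}, and it is observed
in the toral example of \cite{drr} that the Reeb flow leaves the seams. The
maximization in (c) is a variant of the classical proof that every orbit of
a compact linear group meets every normal space; see \cite{da}.

The frontier conditions of \cite{drr} need two corrections. First, they
rest on the assertion that closures of orbit types in $Q/G$ are governed by
subconjugacy. This can fail, so it appears below as a hypothesis,
\eqref{F}. Second, even under \eqref{F}, one of the five listed inclusions
can fail, and the partition by pairs of orbit types is then not a
decomposition. We prove the existence and the geometry of the
stratification without \eqref{F}, by splitting the pieces into open and
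closed subsets, which does not change their germs. Under \eqref{F} we prove
the other four relations as stated, and give a necessary and sufficient
condition for the remaining one.

Section 2 fixes the notation and lists the facts that we quote. Section 3
sets up the linear model and contains (a) and (c). The main results,
Theorems \ref{geometry} and \ref{CL} and Corollary \ref{frontier}, are
proved in Section 4. The examples of Section 5 show that both corrections
are necessary.

\section{Preliminaries}

Manifolds are smooth, finite-dimensional, and second countable.
Submanifolds are embedded.

\subsection{Stratifications and proper actions}

A \textit{decomposition} of a space is a locally finite partition into
locally closed manifolds, the \textit{pieces}, satisfying the
\textit{frontier condition}: a piece that meets the closure of another is
contained in that closure. We write $\partial S=\ov S\setminus S$. The
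\textit{stratification} induced by a decomposition assigns to each point
the germ of its piece \cite{pf}. A continuous map is a \textit{morphism}
(a \textit{stratified submersion}) if locally it sends pieces to pieces
smoothly (submersively). One stratification is \textit{finer} than another
if the identity is a morphism from the first to the second.

Let $G$ act properly on a manifold $M$. Write $(H)$ for the conjugacy class
of a subgroup $H$ in $G$, and $(L)\preceq(H)$ if $L$ is conjugate to a
subgroup of $H$. For $A\subset M$ put $A_{(H)}=\{m\in A: G_m\in(H)\}$, and
put $M^{(H)}=M_{(H)}/G$. We use the following standard facts \cite{pa},
\cite[Chapter 2]{dk}, \cite[Chapter 4]{pf}.
\begin{itemize}
\item[(P1)] (Tube Theorem.) The group $K=G_m$ is compact. Some invariant
open neighborhood of $m$ is equivariantly diffeomorphic to $G\times_KV$,
with $m=[e,0]$, where the \textit{slice} $V\cong T_mM/\g m$ is an
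orthogonal representation of $K$.
\item[(P2)] Stabilizers of points near $m$ are conjugate to subgroups of
$G_m$. In an orthogonal representation of a compact group $K$, a small ball
about $v$ in $v+(\fk v)^\perp$ is a slice at $v$. Hence $y\perp\fk v$
implies $K_{v+ty}=K_v\cap K_y$ for small $t\ne0$.
\item[(P3)] A compact subgroup is not conjugate to a proper subgroup of
itself, so in a tube $M_{(K)}=G/K\times V^K$, where $V^K$ is the fixed
subspace. Each $M_{(H)}$ is a submanifold and a smooth fiber bundle over
the manifold $M^{(H)}$. The germs of the $M^{(H)}$ stratify $M/G$.
\item[(P4)] A representation of a compact group has finitely many orbit
types. If $M/G$ is connected, one orbit type, the \textit{principal} one,
is open and dense.
\end{itemize}

From now on $G$ acts properly on $Q$, and $I_Q$ is the set of orbit types
that occur. As in \cite{drr}, we assume that all components of $Q^{(H)}$
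have the same dimension, which we call $d_H$. We set
$I_Q^*=\{(H)\in I_Q:d_H>0\}$.

\subsection{Cosphere bundles and their contact quotients}

Let $\eta$ be a contact form on a manifold of dimension $2d-1$. A
submanifold $N$ is \textit{Legendrian} if $\eta$ vanishes on $TN$ and
$\dim N=d-1$; its tangent spaces are then Lagrangian in $(\ker\eta,d\eta)$.
It is \textit{coisotropic} if each $T_xN\cap\ker\eta$ is coisotropic in
$(\ker\eta,d\eta)$.

Let $\lambda$ denote the Liouville form of any cotangent bundle. The
cosphere bundle is $S^*Q=(T^*Q\setminus0)/\RR_+$, with projection
$k:S^*Q\to Q$. A section $\sigma:S^*Q\to T^*Q\setminus0$ defines a contact
form $\theta=\sigma^*\lambda$, and multiplying $\sigma$ by a positive
function multiplies $\theta$ by the same function. We fix an equivariant
$\sigma$, for instance the unit covectors of an invariant metric. The
momentum map is given by
$\langle J(z),\xi\rangle=\theta(\xi z)=\langle\sigma(z),\xi\,k(z)\rangle$.
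Thus $Z:=J^{-1}(0)$ consists of the rays of covectors that annihilate the
orbit directions. The contact quotient is $\C_0=Z/G$, its \textit{contact
strata} are the sets $\C_0^{(L)}=Z_{(L)}/G$, and $k$ induces a continuous
map $k^0:\C_0\to Q/G$.

For $(L)\preceq(H)$ define
\begin{equation}\label{partition}
Z_{H,L}=Z_{(L)}\cap k^{-1}(Q_{(H)}),\qquad \C_{H,L}=Z_{H,L}/G .
\end{equation}
These sets partition $Z$ and $\C_0$. In the notation of \cite{drr},
$\C_{L,L}=CC_{(L)}$, and for $(H)\succ(L)$ the set $\C_{H,L}$ is the
\textit{contact seam} $CS_{(H)\succ(L)}$.

\section{A linear model of $J^{-1}(0)$}

Fix $q\in Q$ and a tube $G\times_KV$ at $q$. Identify $x\in V$ with
$[e,x]$, so that $G_x=K_x$, and let $\Sp$ be the unit sphere of $V$. In
$V_{(L)}$ and $\Sp_{(L)}$, conjugacy is still meant in $G$.

Choose an $\Ad K$-invariant splitting $\g=\fk\oplus\fm$. For $x\in V$ we
have $T_xQ=\fm x\oplus V$ and $\g x=\fm x\oplus\fk x$. For $p\in V$ let
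$\alpha(x,p)\in T_x^*Q$ be zero on $\fm x$ and equal to
$\langle p,\cdot\rangle$ on $V$. Then $[g,x,p]\mapsto g\,\alpha(x,p)$
embeds $G\times_K(V\times V)$ as a vector subbundle of $T^*Q$ over the
tube. It therefore identifies
\[
E:=G\times_K(V\times\Sp)
\]
with a submanifold of $S^*Q$. A covector that annihilates $\g x$ vanishes
on $\fm x$, so it has the form $\alpha(x,p)$. Hence the part of $Z$ over
the tube is
\begin{equation}\label{model}
Z\cap E=G\times_KZ_V,\qquad Z_V=\{(x,p)\in V\times\Sp:\ p\perp\fk x\},
\end{equation}
and $Z_V/K$ is an open subset of $\C_0$. The elements of $\fk$ act
skew-symmetrically, so $p\perp\fk x$ is equivalent to $x\perp\fk p$.

Every point of $Z$ has the form $(0,v)$ in a tube at its own base point.
The \textit{isotropy pair} of $z\in Z$ is $(G_{k(z)},G_z)$. For $z=(x,p)$
it equals $(K_x,K_x\cap K_p)$.

\begin{lm}\label{shear}
The shear $\Phi_t[g,x,p]=[g,x+tp,p]$ is an equivariant diffeomorphism of
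$E$. It preserves $Z\cap E$ and multiplies $\theta|_E$ by a positive
function. If $(0,v)\in Z_{(L)}$, then $\Phi_t(0,v)\in Z_{L,L}$ for all
$t\neq0$.
\end{lm}

\begin{proof}
The shear is well defined because $K$ acts linearly, it commutes with $G$,
and its inverse is $\Phi_{-t}$. It preserves $Z\cap E$ because
$p\perp\fk p$. Up to a positive factor, the pull-back of $\theta$ to
$G\times V\times\Sp$ sends a tangent vector $(g\xi,\dot x,\dot p)$ to
$\langle p,\dot x+\xi_{\fk}x\rangle$, where $\xi_{\fk}$ is the
$\fk$-component of $\xi\in\g$. The shear changes this by
$t\langle p,\dot p+\xi_{\fk}p\rangle=0$. Finally, $(tv,v)$ has isotropy
pair $(K_v,K_v)$.
\end{proof}

The rest of this section is needed only for the frontier conditions.

\begin{lm}\label{rotate}
Let $y,w\in V$ be fixed by a closed subgroup $L\subset K$. Then
$cy\perp\fk w$ for some $c$ in the centralizer of $L$ in $K$.
\end{lm}

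\begin{proof}
The centralizer is compact, with Lie algebra $\fk^L$. Choose $c$ in it so
as to maximize $\langle cy,w\rangle$. Then the linear form
$\xi\mapsto\langle\xi cy,w\rangle$ vanishes on $\fk^L$. It is
$\Ad L$-invariant, since $L$ fixes $cy$ and $w$. Averaging $\xi$ over $L$
shows that it vanishes on all of $\fk$.
\end{proof}

By a \textit{slice stabilizer} at $q$ we mean a group $K_y$ with $y\in V$.

\begin{pr}\label{nearby}
Let $v\in\Sp$. Up to conjugation in $K$, the isotropy pairs that occur in
any sufficiently small neighborhood of $(0,v)$ in $Z_V$ are exactly the
pairs $(H,L)$ of slice stabilizers with $L\subset H\cap K_v$.
\end{pr}

\begin{proof}
Let $(x,p)\in Z_V$ be near $(0,v)$. By (P2), the group $K_x\cap K_p$ is the
slice stabilizer $K_{x+tp}$ for small $t\ne0$, and it is conjugate in $K$
to a subgroup of $K_v$.

Conversely, let $H=K_x$ and $L=K_y\subset H\cap K_v$. Elements that
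centralize $L$ do not change the stabilizer of $y$, so by Lemma
\ref{rotate} we may assume $y\perp\fk v$. By (P2), the unit vector
$p_t=(v+ty)/|v+ty|$ has stabilizer $L$ for small $t\neq0$. By Lemma
\ref{rotate} again, $c_tx\perp\fk p_t$ for some $c_t\in K$ centralizing
$L$. The point $(tc_tx,p_t)$ lies in $Z_V$, has isotropy pair
$c_t(H,L)c_t^{-1}$, and tends to $(0,v)$ as $t\to0$.
\end{proof}

\section{Contact geometry and topology of $\C_0$}

\subsection{The contact strata and their seams}

Let $z\in Z_{H,L}$ lie over $q$. The restriction of $\sigma(z)$ to
$T_qQ_{(H)}$ annihilates $\g q$, so it is the pull-back of a unique
covector on $Q^{(H)}$ at $[q]$. This covector depends only on the orbit of
$z$, and we obtain a map
\[
\rho:\C_{H,L}\to T^*Q^{(H)} .
\]
On the set $\C_{H,L}^\circ$ where $\rho\ne0$, taking rays gives a map
$\Psi:\C^\circ_{H,L}\to S^*Q^{(H)}$. Let $\Theta^{(H)}$ be the contact form
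on $S^*Q^{(H)}$ defined by any section. The forms $\Psi^*\Theta^{(H)}$ are
those called $\eta_{(H)}$ and $\eta_{(H)\succ(L)}$ in \cite{drr}.

\begin{te}\label{geometry}
The set $\C_0^{(L)}$ is nonempty if and only if $(L)\in I_Q^*$. For such
$(L)$, and for $(H)\succeq(L)$ in $I_Q$, the following hold.
\begin{itemize}
\item[(i)] $\C_{H,L}$ is a manifold. The map $k^0$ fibers it, smoothly and
locally trivially, onto the open and closed subset
$Q^{(H)}\cap\ov{Q^{(L)}}$ of $Q^{(H)}$. The fibers have dimension $d_L-1$.
\item[(ii)] On $\C_{H,L}$ the form $\theta$ descends to $\rho^*\lambda$. On
the open set $\C^\circ_{H,L}$, which is dense if $d_H>0$, this is a
positive multiple of $\Psi^*\Theta^{(H)}$. For $(H)=(L)$, the map $\Psi$ is
a contactomorphism of $CC_{(L)}$ onto $S^*Q^{(L)}$.
\item[(iii)] $\C_0^{(L)}$ is a manifold of dimension $2d_L-1$, on which
$\theta$ descends to a contact form $\theta_0^{(L)}$. The sets $\C_{H,L}$
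are submanifolds of it, and $CC_{(L)}$ is open and dense.
\item[(iv)] The fibers in {\rm(i)} are Legendrian in $\C_0^{(L)}$. Every
nonempty seam $CS_{(H)\succ(L)}$ is coisotropic, of dimension $d_H+d_L-1$.
It is Legendrian if and only if $(H)\notin I_Q^*$.
\end{itemize}
\end{te}

\begin{proof}
(i) Take a tube at $q\in Q_{(H)}$. By (P3) we have $V_{(H)}=V^K$, and
$\fk x=0$ for $x\in V^K$. So over the tube \eqref{model} gives
\begin{equation}\label{product}
Z_{H,L}=G\times_K(V^K\times\Sp_{(L)}),\qquad
\C_{H,L}=V^K\times(\Sp_{(L)}/K),
\end{equation}
and $k^0$ is the projection onto the chart $V^K$ of $Q^{(H)}$. By (P2) and
(P3), $\Sp_{(L)}$ is locally an orbit type manifold of $K$. Hence $Z_{H,L}$
is a submanifold of $S^*Q$, and $\C_{H,L}$ is a manifold, fibered locally
trivially.

The set $V_{(L)}$ is a cone, and
$(V_{(L)}\setminus0)/K=\RR_+\times(\Sp_{(L)}/K)$ is an open subset of
$Q^{(L)}$. The fiber $\Sp_{(L)}/K$ therefore has dimension $d_L-1$, and it
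is empty unless $(L)\in I_Q^*$. If $(L)\in I_Q^*$, the cone $V_{(L)}$ is
not $\{0\}$, so it meets $\Sp$ exactly when $0$ is in its closure, that is,
when $[q]\in\ov{Q^{(L)}}$. This proves (i) and the first sentence of the
theorem.

(ii) Let $X$ be tangent to $Z_{H,L}$ at $z$, with image $\bar X$ tangent to
$\C_{H,L}$. Since $Tk\,X$ is tangent to $Q_{(H)}$,
\[
\theta(X)=\langle\sigma(z),Tk\,X\rangle
=\langle\rho[z],Tk^0\bar X\rangle=(\rho^*\lambda)(\bar X).
\]
Where $\rho\ne0$, it is a positive multiple of $\Psi$ followed by the
section defining $\Theta^{(H)}$, so $\rho^*\lambda$ is a positive multiple
of $\Psi^*\Theta^{(H)}$. In \eqref{product}, $\rho(x,[p])$ is a smooth
positive multiple of the covector at $x$ given by the orthogonal projection
of $p$ to $V^K$. Adding a small vector of $V^K$ to $p$ and normalizing does
not change the stabilizer, so $\C^\circ_{H,L}$ is dense when $V^K\ne0$. If
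$(H)=(L)$, then $\Sp_{(L)}$ is the unit sphere of $V^K$, and $\Psi$ is the
identity of $V^K\times\Sp_{(L)}=S^*V^K$. As $\Psi$ covers the identity of
$Q^{(L)}$, it is a global diffeomorphism, hence a contactomorphism.

(iii) In a tube with $K\in(L)$, a point $(x,p)\in Z_{(L)}$ has
$K_x\cap K_p=K$ by (P3), and so lies in $Z_{L,L}$. Thus $Z_{L,L}$ is open
in $Z_{(L)}$.

Now let $z=(0,v)$ be any point of $Z_{(L)}$, in a tube at its base point.
By Lemma \ref{shear}, $z$ is the limit of the points
$\Phi_t(z)\in Z_{L,L}$, which proves density. By the same lemma, the
submanifold $\Phi_{-1}(Z_{L,L}\cap E)$ is an invariant open neighborhood of
$z$ in $Z_{(L)}$. So $Z_{(L)}$ is a submanifold of $S^*Q$. By (P3) its
quotient is a manifold, and the invariant submanifolds $Z_{H,L}$ project to
submanifolds. The form $\theta$ is invariant and vanishes on the orbits in
$Z$, so it descends. Finally, $\Phi_1$ induces a diffeomorphism from a
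neighborhood of $[z]$ onto an open subset of $CC_{(L)}$, and it preserves
the descended form up to a positive factor. By (ii), this form is contact
and the dimension is $2d_L-1$.

(iv) The map $\rho$ sends a fiber $F$ of $k^0$ in $\C_{H,L}$ into a single
cotangent space, along which $\lambda$ vanishes. So $\theta_0^{(L)}$
vanishes on $TF$. Since $\dim F=d_L-1$, the fiber is Legendrian. At any
point of $\C_{H,L}$, the space $W=T\C_{H,L}\cap\ker\theta_0^{(L)}$
therefore contains the Lagrangian subspace $\Lambda=TF$. Taking symplectic
orthogonals, $W^\omega\subset\Lambda^\omega=\Lambda\subset W$, so $W$ is
coisotropic. By (i) the dimension of the seam is $d_H+d_L-1$. It exceeds
$d_L-1$ if $d_H>0$, while if $d_H=0$ the seam is locally a single fiber.
\end{proof}

\begin{re}
This contains the extension statements of \cite[Theorem 5.2]{drr}. By (ii),
$\theta_0^{(L)}$ extends a positive multiple of each $\Psi^*\Theta^{(H)}$.
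When $d_H>0$, density shows that $\rho^*\lambda$ is the only continuous
extension of that multiple to $\C_{H,L}$; when $d_H=0$ the form
$\rho^*\lambda$ is zero. Two nowhere vanishing forms that are positively
proportional on a dense set are so everywhere. Hence the conformal class of
$\theta_0^{(L)}$ is the only class of contact forms on $\C_0^{(L)}$
extending that of $\Psi^*\Theta^{(L)}$.
\end{re}

\subsection{The C-L stratification and its frontier conditions}

Define the \textit{type} of a point $z\in Z$ over $q$ to be the triple
$(G_q,\,T_qQ/\g q,\,G_z)$, taken up to simultaneous conjugation in $G$ and
isomorphism of the representation. It records the slice in addition to the
isotropy pair. Let $\C_\tau\subset\C_0$ be the set of orbits of type
$\tau$.

\begin{te}\label{CL}
The sets $\C_\tau$ form a decomposition of $\C_0$, and each is open and
closed in one of the sets $\C_{H,L}$. Hence the germs of the partition
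\eqref{partition} define a stratification of $\C_0$, the C-L
stratification, and a stratification of each $\C_0^{(L)}$, the secondary
stratification. Moreover:
\begin{itemize}
\item[(1)] If $Q/G$ is connected, with principal orbit type $(L_0)$, then
$CC_{(L_0)}$ is open and dense in $\C_0$.
\item[(2)] $k^0$ is a stratified submersion. It maps $\C_0^{(L)}$ onto
$\ov{Q^{(L)}}$ for $(L)\in I_Q^*$, and its image omits only the isolated
points of $Q/G$.
\item[(3)] The C-L stratification is finer than the contact one. It is
strictly finer if and only if some component of $Q/G$ carries more than one
orbit type.
\item[(4)] Let $z\in Z$ lie over $q$. Then $[z]\in\ov{\C_{H,L}}$ if and
only if there are slice stabilizers $H_1\in(H)$ and $L_1\in(L)$ at $q$ with
$L_1\subset H_1\cap G_z$.
\end{itemize}
\end{te}

\begin{proof}
In a tube, the slice at $x\in V$ is $V/\fk x$, and
$\fk x\cong\fk/\fk_x$ as a representation of $K_x$. By complete
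reducibility, this slice is determined up to isomorphism by $K$, $V$, and
$K_x$. So, given $K$ and $V$, the type of a point of $Z_V$ depends only on
the $K$-conjugacy class of its isotropy pair. By (P4), applied to $K$ and
to the groups $K_x$, there are finitely many such classes. The partition by
types is thus locally finite.

The only pair in Proposition \ref{nearby} with the same two orbit types as
$(K,K_v)$ is $(K,K_v)$ itself, by (P3). So the type is locally constant on
$\C_{H,L}$. Each $\C_\tau$ is therefore open and closed in some $\C_{H,L}$,
and it is a locally closed manifold by \eqref{product}.

By Proposition \ref{nearby}, the types that occur arbitrarily close to
$(0,v)$ are determined by $K$, $V$, and $K_v$, that is, by the type of
$(0,v)$. Hence if one point of $\C_{\tau'}$ lies in $\ov{\C_\tau}$, they
all do. This is the frontier condition. It passes to $\C_0^{(L)}$, which is
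a union of pieces.

For (1), the cone $V_{(L_0)}$ is open and dense in every slice. So every
$(0,v)$ is a limit of points $(tw,w)\in Z_{L_0,L_0}$ with
$w\in\Sp_{(L_0)}$. If $K\in(L_0)$, then $V^K$ is open in $V$, so $V^K=V$.
Hence $CC_{(L_0)}=(k^0)^{-1}(Q^{(L_0)})$, which is open.

Statement (2) follows from Theorem \ref{geometry}(i), since the full fiber
$\Sp/K$ over $[q]$ is empty only when $V=0$.

For (3), Theorem \ref{geometry}(iii) shows that the identity is a morphism,
and that the two stratifications have different germs exactly at the points
of the seams. There is such a point over $[q]$ if and only if $V\ne V^K$,
that is, if and only if the orbit type is not constant near $[q]$.

Statement (4) is immediate from Proposition \ref{nearby}.
\end{proof}

Part (4) decides every closure relation among the sets $\C_{H,L}$. To
express these relations by orbit types alone, consider two conditions. The
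first is assumed throughout \cite{drr}:
\begin{equation}\label{F}\tag{F}
Q^{(H)}\subset\ov{Q^{(L)}}\quad\text{whenever }(L)\prec(H)\text{ in }I_Q.
\end{equation}
The second is
\begin{equation}\label{FF}\tag{F$'$}
\parbox{0.8\textwidth}{if $L$ is a slice stabilizer at $q$ and
$(L)\prec(H)\prec(G_q)$ in $I_Q$, then $L$ is contained in a slice
stabilizer at $q$ of class $(H)$.}
\end{equation}

\begin{co}\label{frontier}
Assume \eqref{F}. Let $(L),(L')\in I_Q^*$ and $(H),(H')\in I_Q$. Every
$\C_{H,L}$ with $(L)\preceq(H)$ fibers onto all of $Q^{(H)}$, and, whenever
the seams involved are defined,
\begin{itemize}
\item[(i)] $CC_{(L')}\subset\partial CC_{(L)}\iff(L)\prec(L')$;
\item[(ii)] $CS_{(H)\succ(L)}\subset\partial CC_{(L)}$;
\item[(iii)] $CC_{(H)}\subset\partial CS_{(H)\succ(L)}$;
\item[(iv)] $CS_{(H')\succ(L)}$ meets $\partial CS_{(H)\succ(L)}$
$\iff(H)\prec(H')$;
\item[(v)] $CS_{(H)\succ(L')}\subset\partial CS_{(H)\succ(L)}
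\iff(L)\prec(L')$.
\end{itemize}
Moreover, the following are equivalent: condition \eqref{FF} holds;
``meets'' can be replaced by ``is contained in'' in {\rm(iv)}; the sets
$\C_{H,L}$ themselves form a decomposition. They hold, for instance, if $G$
is abelian.
\end{co}

\begin{proof}
The first claim is Theorem \ref{geometry}(i); in particular these sets are
nonempty. By Theorem \ref{CL}(4),
\begin{equation}\label{necessary}
\C_{H',L'}\cap\ov{\C_{H,L}}\ne\varnothing\ \Longrightarrow\
(H)\preceq(H')\text{ and }(L)\preceq(L').
\end{equation}
This gives all the implications from left to right. For the others we use
the following consequence of \eqref{F}.
\begin{itemize}
\item[$(*)$] A slice stabilizer $K_y$ contains a slice stabilizer of each
class $(N)\preceq(K_y)$ in $I_Q$.
\end{itemize}
Indeed, $y$ is a limit of points of $V_{(N)}$, and by (P2) their
stabilizers are eventually conjugate in $K$ to subgroups of $K_y$.

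Let $z=(0,v)\in Z_{H',L'}$ and $(L)\preceq(L')$. By $(*)$, $K_v$ contains a
slice stabilizer $L_1\in(L)$. Taking $H_1=L_1$, and then $H_1=K$, in
Theorem \ref{CL}(4) gives
\begin{equation}\label{two}
\C_{H',L'}\subset\ov{\C_{L,L}}\cap\ov{\C_{H',L}} .
\end{equation}
This proves (i), (ii), (iii), and (v). For (iv), take a tube with
$K\in(H')$ and apply $(*)$ twice, to get slice stabilizers
$L_1\subset H_1$ of classes $(L)$ and $(H)$. As $L_1\ne K$, it is the
stabilizer of a unit vector $v$. The orbit of $(0,v)$ lies in
$\C_{H',L}\cap\ov{\C_{H,L}}$.

By Theorem \ref{CL}(4), containment in (iv) is a restatement of \eqref{FF}.
By (iv), it is necessary for the frontier condition. It is also sufficient:
with \eqref{two} it gives
$\C_{H',L'}\subset\ov{\C_{H',L}}\subset\ov{\C_{H,L}}$ whenever the
right-hand side of \eqref{necessary} holds. If $G$ is abelian, each class
has a single element, and \eqref{FF} follows from $(*)$ with $y=0$.
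\end{proof}

\section{Examples: failure of the frontier conditions}

\noindent\textbf{Example: $S^1$ acting on $\mathbb{CP}^2$.}
It is known that orbit types need not satisfy the frontier condition unless
one passes to connected components \cite{cm}. This happens even under our
assumption on dimensions. For the action
$s\cdot[z_0:z_1:z_2]=[z_0:sz_1:s^2z_2]$, the fixed set consists of the
three coordinate points, the stabilizer is $\mathbb{Z}_2$ on
$\{z_1=0,\ z_0z_2\ne0\}$, and the action is free elsewhere. The closure of
$Q_{(\mathbb{Z}_2)}$ misses the fixed point $[0:1:0]$, so \eqref{F} fails.
The part of $CS_{(S^1)\succ(e)}$ over that point is not in the closure of
$CS_{(\mathbb{Z}_2)\succ(e)}$.

\medskip
\noindent\textbf{Example: an action of $SO(5)$ satisfying \eqref{F} but not
\eqref{FF}.}
Let $K\cong\mathbb{Z}_2^3$ be the subgroup of $G=SO(5)$ generated by
\begin{gather*}
a_1=\diag(-1,-1,1,1,1),\qquad a_2=\diag(1,-1,-1,1,1),\\
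a_3=\diag(1,1,1,-1,-1).
\end{gather*}
Let $a_i$ act on $V=\RR^3$ by changing the sign of $x_i$, and put
$Q=G\times_KV$. Then $Q$ is connected, $Q/G$ is the closed octant, and
$K_x$ is generated by the $a_i$ with $x_i=0$.

The three groups $\langle a_i\rangle$ are conjugate in $G$; call their
class $(L)$. The groups $\langle a_1,a_3\rangle$ and
$\langle a_2,a_3\rangle$ are conjugate to each other. They are not
conjugate to $H=\langle a_1,a_2\rangle$, because their fixed spaces in
$\RR^5$ are lines while that of $H$ is a plane. So $Q/G$ has five orbit
type manifolds: the interior, the union of the three open faces, the open
$x_3$-edge, the union of the other two open edges, and the vertex. Each has
constant dimension and lies in the closure of all those of larger
dimension. Thus \eqref{F} holds, and $(L)\prec(H)\prec(K)$.

Here $Z_V=\RR^3\times S^2$. The seam $CS_{(H)\succ(L)}$ comes from the
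points $(x,p)$ for which $x_1=x_2=0\ne x_3$ and exactly one of $p_1,p_2$
vanishes. The seam $CS_{(K)\succ(L)}$ comes from the points $(0,p)$ for
which exactly one coordinate of $p$ vanishes. The closure of the first seam
contains the point of the second with $p=(0,1,1)/\sqrt2$, but not the one
with $p=(1,1,0)/\sqrt2$.

So the inclusion (iv) of \cite[Theorem 5.3]{drr}, which is also part of
\cite[Theorem 5.1]{drr}, fails, and the sets $\C_{H,L}$ do not form a
decomposition. The step of \cite{drr} that breaks down is the openness of
$Z_{(L)}\to\ov{Q_{(L)}}$ in Proposition 4.1(iii) there: a small
neighborhood of the second point in $Z_{(L)}$ lies over the single closed
face $x_3=0$. The two points have different types, so the decomposition of
Theorem \ref{CL} separates them.

\end{document}
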